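\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dr}{^{\mathrm{dr}}}
\newcommand{\veff}{v^{\mathrm{eff}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Existence and Uniqueness for the\\ Generalized Hydrodynamics Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized hydrodynamics (GHD) equation governs the Euler-scale motion of integrable
many-body systems. H\"ubner and Doyon proved that, for an integrable scattering shift and a
suitably bounded occupation function, it has a unique global solution, which develops no shocks.
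We give a short, self-contained proof. We keep their fixed-point equation, but never invert the
time-dependent change of coordinates or follow a characteristic. Uniqueness comes from a single
test function. One contraction estimate gives the dressing operation, the fixed point and, after
a change of norm, the regularity of the dressing. The argument also yields uniqueness of
distributional solutions, which had been left open. Finally, we identify exactly the data for
which their differentiability statement holds, correcting its hypothesis at orders two and higher.
\end{abstract}

\tableofcontents

\section{Introduction}

An integrable many-body system has infinitely many conservation laws, and its hydrodynamics must
keep track of all of them. Generalized hydrodynamics (GHD) \cite{CDY,BCDF}, like the kinetic
theory of soliton gases \cite{El}, does so through a density $\rho_{\rm p}(t,x,p)$ of particles
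with momentum $p$. A model is specified by a bare velocity $v(p)$ and a scattering shift
$\varphi(p,q)$. Put $\rho=2\pi\rho_{\rm p}$, and let $\T$ be the integral operator in momentum with
kernel $T=\varphi/2\pi$. The GHD equation is
\begin{align}
  \partial_t\rho+\partial_x(\veff\rho)&=0,\label{ghd}\\
  (1+\T\rho)\,\veff&=v+\T(\veff\rho).\label{veff}
\end{align}
We call $j=\veff\rho$ the current, $1+\T\rho$ the state density, and $n=\rho/(1+\T\rho)$ the
occupation function.

Systems of conservation laws usually form shocks and then lose uniqueness. Finite linearly
degenerate systems of rich type behave better, and can be studied in Lagrangian coordinates
\cite{LPR,PY}. The corresponding coordinates for GHD were found by Doyon, Spohn and Yoshimura
\cite{DSY}. H\"ubner and Doyon \cite{HDquad} turned them into a fixed-point problem at each point
of space-time, and used it in \cite{HD} to prove global existence, uniqueness and propagation of
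regularity; see also \cite{Hthesis}. Aggarwal and Nicoletti \cite{AN} have since adapted that
argument to the logarithmic shift of the Toda lattice, which lies outside the assumptions made here.

Our aim is a simpler proof of the theorem of \cite{HD}. We take from that work the fixed-point
equation and its contraction estimate, the argument for the lower bound on the state density, and
the plan of gaining one derivative at a time. All of these are proved below. The changes are as
follows.
\begin{itemize}
\item \emph{Uniqueness takes one test function.} In \cite{HD} one shows that the change of
coordinates is bi-Lipschitz at all times, inverts it, estimates the inverse in time, and
differentiates along characteristics using a calculus of extended derivatives. We replace all of
this by the identity \eqref{key}. It applies directly to distributional solutions, and so settles
the uniqueness question left open in \cite[Section 6.2]{HD}.
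\item \emph{One contraction serves three purposes.} It constructs the fixed point. It constructs
the dressing, which is the linear case of the same equation, as noted in \cite{HDquad}. In a
rescaled norm it also makes the dressing differentiable. No series is differentiated term by term,
and only one scale of function spaces is needed.
\item \emph{The initial condition is checked by substitution}, with no uniqueness theorem for an
auxiliary nonlinear differential equation.
\end{itemize}
The test function combines two ideas from linear transport theory. One is to square the transported
quantity, as in the renormalisation method of DiPerna and Lions \cite{DL}. The other is to build
test functions from the potential of a conserved density, as Gusev \cite{Gusev} does for the
one-dimensional continuity equation.

Section \ref{sec:setup} states the results and Section \ref{sec:idea} explains the idea.
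Section \ref{sec:dressing} treats the dressing, Section \ref{sec:fixed} solves the fixed-point
problem, and Section \ref{sec:proofs} proves the theorems. Section \ref{sec:entropy} deduces
conservation of entropy and Section \ref{sec:conclusion} concludes. Appendix \ref{app} shows that
our differentiability condition is necessary and compares our statements with those of \cite{HD}.

\section{Setup and main results}\label{sec:setup}

\subsection{Setup and assumptions}

All variables range over $\R$. Let $B(\R)$ be the Banach space of bounded measurable functions of
$p$, with the supremum norm $\norm{\cdot}$. We usually suppress $p$, so that $F(K)$ stands for
$p\mapsto F(K(p),p)$. Measurability refers to the product of the Borel $\sigma$-algebra in
space-time with the Lebesgue $\sigma$-algebra in each momentum.\footnote{Data that are only Lebesgue
measurable, jointly and on sections, are covered too. Replace $T(p,q)$ and $n_0(x,p)$ by the upper
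limits of their averages over $[q,q+1/k]$ and $[x,x+1/k]$. The operator $\T$ is unchanged, and for
each $p$ the functions $n_0$ and $1_0\dr$ change only on a null set of $x$. The original $n_0$ can
then be restored at $t=0$ without affecting \eqref{potential} or \eqref{weak}. Likewise, the
uniqueness proof needs only Lebesgue measurability of a competing solution and its sections.}
The functions $v$ and $T$ are measurable, and
\[
  \norm{\T}_{\rm op}:=\sup_p\int\dd q\,|T(p,q)|<\infty .
\]

\noindent\textbf{Assumptions.} \emph{The initial occupation function $n_0(x,p)$ is admissible.
Here a measurable function $n$ of $(x,p)$ or $(t,x,p)$ is called admissible if $0\le n\le m(p)$ for
a measurable $m$ such that $m$ and $vm$ are bounded and}
\begin{equation}\label{kappa}
  \kappa:=\sup_p\int\dd q\,|T(p,q)|\,m(q)<
  \begin{cases}1&\text{if $T\ge0$ everywhere or $T\le 0$ everywhere},\\
  1/2&\text{otherwise.}\end{cases}
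\end{equation}
With $m=\sup_x n_0$, these are the assumptions of \cite{HD}.

The \emph{dressing} of $f(p)$ with respect to an admissible $n$ is the solution of
\begin{equation}\label{dressing}
  f\dr=f+\T(nf\dr),\qquad f\dr-f\in B(\R).
\end{equation}
Lemma \ref{lem:dressing} will show that $1\dr$ and $v\dr$ are well defined and that $1\dr\ge c$ for
a constant $c>0$. The density, velocity and current associated with $n$ are
\begin{equation}\label{dictionary}
  \rho=n1\dr,\qquad \veff=v\dr/1\dr,\qquad j=nv\dr .
\end{equation}
For $n_0$ we write $1_0\dr$ and $\rho_0$.

\begin{definition}[Potential form]\label{def:potential}
An admissible $n(t,x,p)$ with $n(0,\cdot,\cdot)=n_0$ is a \emph{solution in potential form} if there
is a function $N$ with $N(0,0,p)=0$ which, for every $p$, is absolutely continuous on every line of
constant $t$ or constant $x$ and satisfies
\begin{equation}\label{potential}
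  \partial_xN=n1\dr\quad(\text{every $t$, a.e.\ $x$}),\qquad
  \partial_tN=-nv\dr\quad(\text{every $x$, a.e.\ $t$}).
\end{equation}
\end{definition}

The right-hand sides are bounded, so $N$ is Lipschitz in $(t,x)$, uniformly in $p$. This is the
``complete potential form'' of \cite{HD}. The next notion is wider, and asks for no bound like
\eqref{kappa} on the solution.

\begin{definition}[Weak form]\label{def:weak}
A measurable pair $(\rho,\veff)$ with $\rho$ and $j=\veff\rho$ bounded is a \emph{weak solution} if
the following holds for every $p$. For a.e.\ $(t,x)$ we have $1+\T\rho>0$ and \eqref{veff}, and
\begin{equation}\label{weak}
  \int_0^{\pm\infty}\dd t\int\dd x\,\big(\rho\,\partial_t\phi+j\,\partial_x\phi\big)
  =-\int\dd x\,\rho_0\,\phi(0,x)
\end{equation}
for both signs and all $\phi\in C_c^\infty(\R^2)$, or equivalently all Schwartz functions $\phi$.
\end{definition}

\subsection{Main results}

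The solution is built from the following functions of the initial data:
\begin{equation}\label{seed}
  \hat X_0(x)=\int_0^x\dd y\,1_0\dr(y),\qquad
  \hat n_0\big(\hat X_0(x)\big)=n_0(x),\qquad
  \hat N_0(k)=\int_0^k\dd y\,\hat n_0(y).
\end{equation}
The middle equation defines $\hat n_0$, because $\hat X_0(\cdot,p)$ is an increasing bijection of $\R$.

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Let $n_0$ be admissible.
\begin{enumerate}
\item[(i)] For every $(t,x)$ the equation
\begin{equation}\label{fp}
  \hat X=x+\T\hat N_0(\hat X-vt)
\end{equation}
has exactly one solution in $B(\R)$, and iteration converges to it. Put
\begin{equation}\label{solution}
  K=\hat X-vt,\qquad N=\hat N_0(K),\qquad n=\hat n_0(K).
\end{equation}
Then $0\le n\le m$, and $n$ is a solution in potential form with potential $N$. The associated pair
\eqref{dictionary} is a weak solution with $\rho\ge0$ and $1+\T\rho\ge c$. At every $(t,x)$, $\veff$
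is the only solution of \eqref{veff} with bounded current.
\item[(ii)] Every weak solution agrees with this $(\rho,\veff)$ for every $p$ and a.e.\ $(t,x)$.
Every solution in potential form has the potential $N$, and agrees with $n$ for every $t,p$ and
a.e.\ $x$.
\end{enumerate}
\end{theorem}

Let $\cC^r$ be the space of measurable functions of $(x,p)$, or of $(t,x,p)$, which are $C^r$ for
each fixed $p$ and whose space-time derivatives of orders $0,\dots,r$ are bounded in all variables.
Put $\nu(p)=1+|v(p)|$. Then $\nu n\in\cC^r$ means that $n$ and $vn$ both lie in $\cC^r$.

\begin{theorem}[Differentiability]\label{thm:reg}
Let $n_0$ be admissible and let $r\ge0$ be an integer. The solution \eqref{solution} satisfies
$\nu n\in\cC^r$ if and only if
\begin{equation}\label{exact}
  n_0\in\cC^r\quad\text{and}\quad
  \sup_{k,p}\ \nu^{a+1}|\partial_k^a\hat n_0|<\infty\quad(1\le a\le r).
\end{equation}
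A sufficient condition is
\begin{equation}\label{sufficient}
  n_0\in\cC^r\quad\text{and}\quad
  \sup_{x,p}\ \nu^{r+1}|\partial_x^a n_0|<\infty\quad(1\le a\le r).
\end{equation}
Under \eqref{exact} we also have $\rho,j\in\cC^r$, and $\rho$ is the only density of a weak solution
that is continuous in $(t,x)$. If $r\ge1$, then \eqref{ghd} holds classically and
$n,\rho\in C^{r-1}(\R^2\to B(\R))$. In particular, if \eqref{sufficient} holds for every $r$, the
solution is smooth uniformly in $p$.
\end{theorem}

A classical solution with bounded $\rho,j$ and positive state density is a weak solution, by
integration by parts. Classical solutions are therefore unique too.

Theorem \ref{thm:main} gives Theorems 1 and 8 of \cite{HD}, and Theorem \ref{thm:reg} gives its
Theorems 2 and 3, up to two slips of wording recorded in Appendix \ref{app}. For $r=0,1$, condition
\eqref{sufficient} is the hypothesis of \cite[Theorem 9]{HD}. For $r\ge2$ that theorem is false as
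printed, by an example in the appendix. Since \eqref{exact} is necessary, we obtain its conclusion
in every case in which the conclusion is true.

\section{Origin of the fixed-point problem}\label{sec:idea}

This section is motivation only. Equation \eqref{ghd} provides a height field $N$ with
$\partial_xN=\rho$ and $\partial_tN=-\veff\rho$. Put $K=x-vt+\T N$. Then \eqref{veff} says exactly
that $K$ obeys the same transport equation as $N$:
\[
  (\partial_t+\veff\partial_x)N=0,\qquad(\partial_t+\veff\partial_x)K=0 .
\]
The defect $D=N-\hat N_0(K)$ is thus transported too, and $\hat N_0$ is chosen to make it vanish
initially. If $D$ stays zero, then $K=x-vt+\T\hat N_0(K)$, which is \eqref{fp}.

For a weak solution $\veff$ is only measurable, so we avoid its flow. Instead we use that
$\partial_xK$ is a positive conserved density. The integral of $D^2$ against it should be constant,
and hence zero. To make the integral converge we insert the weight $e^{-K^2}$. This weight is itself
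transported, so it produces no error term.

\section{Basic tools and dressing operation}\label{sec:dressing}

\subsection{Contraction and substitution}

\begin{lemma}[Contraction]\label{lem:contraction}
Let $m$ be as in the Assumptions. Let $F(k,p)$ be measurable, with $F(0,p)=0$ and
$|F(k,p)-F(k',p)|\le m(p)|k-k'|$. For every measurable $f$ with $mf\in B(\R)$, the equation
\[
  K=f+\T F(K),\qquad K-f\in B(\R),
\]
has exactly one solution. The solutions for two sources $f,f'$ satisfy
\begin{equation}\label{stability}
  \norm{F(K)-F(K')}\le\Big(1+\frac{\norm{m}\,\norm{\T}_{\rm op}}{1-\kappa}\Big)\norm{m(f-f')}.
\end{equation}
If $F$ and $f$ depend measurably on $(t,x)$, so does $K$.
\end{lemma}

\begin{proof}
The function $g=K-f$ must be a fixed point of $G_f(g)=\T F(f+g)$. This map sends $B(\R)$ to itself, and
\[
  \norm{G_f(g)-G_{f'}(g')}\le\kappa\norm{g-g'}+\norm{\T}_{\rm op}\norm{m(f-f')}.
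\]
Taking $f=f'$, Banach's theorem gives a unique fixed point. It is the limit of the iterates, hence
measurable in $(t,x,p)$. For two fixed points the inequality gives
$(1-\kappa)\norm{g-g'}\le\norm{\T}_{\rm op}\norm{m(f-f')}$, and \eqref{stability} follows.
\end{proof}

We also use the classical change-of-variables formula without monotonicity (see \cite{SV}).

\begin{lemma}[Substitution]\label{lem:substitution}
If $g:\R\to\R$ is bounded and Borel and $k:\R\to\R$ is Lipschitz, then
$\int_{k(a)}^{k(b)}\dd y\,g(y)=\int_a^b\dd s\,g(k(s))\,k'(s)$ for all $a,b$.
\end{lemma}

\begin{proof}
For continuous $g$ this is the chain rule. Both sides pass to bounded pointwise limits in $g$, and
the closure of the bounded continuous functions under such limits contains all bounded Borel functions.
\end{proof}

\subsection{Properties of the dressing}

\begin{lemma}[Dressing]\label{lem:dressing}
Let $n$ be admissible, and let $f(p)$ be measurable with $mf$ bounded.
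\begin{enumerate}
\item[(a)] Equation \eqref{dressing} has a unique solution. It is measurable, and $nf\dr$ and
$f\dr-f$ are bounded in all variables.
\item[(b)] $1\dr\ge c$ for a constant $c>0$.
\item[(c)] If $n,nf\in\cC^r$, then $f\dr-f\in\cC^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{lem:contraction} with $F(k)=nk$, and take $f'=0$ in \eqref{stability}.

(b) At a fixed point of space-time, $A:g\mapsto\T(ng)$ has norm at most $\kappa$ on $B(\R)$, and
$1\dr=\sum_{i\ge0}A^i1$. If $\kappa<1/2$, then $|1\dr-1|\le\kappa/(1-\kappa)<1$. If $T$ has one sign,
then $A^2$ preserves non-negativity, so $1\dr=\sum_{i\ge0}A^{2i}(1+A1)\ge1+A1\ge1-\kappa$.

(c) For $0<\epsilon\le1$, give $\cC^r$ the complete norm
$\norm{g}_\epsilon=\max_{|a|\le r}\epsilon^{|a|}\sup|\partial^ag|$. By dominated convergence, $\T$
acts on $\cC^r$ and commutes with derivatives. In the Leibniz expansion of
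$\epsilon^{|a|}\partial^a(ng)$, each term in which $n$ is differentiated has a spare factor
$\epsilon$. Hence
\[
  \norm{\T(ng)}_\epsilon\le(\kappa+C\epsilon)\norm{g}_\epsilon ,
\]
with $C$ independent of $\epsilon$. For small $\epsilon$, the map $g\mapsto\T(nf)+\T(ng)$ is thus a
contraction of $\cC^r$. By (a), its fixed point is $f\dr-f$.
\end{proof}

This justifies \eqref{dictionary}. A bounded $\rho$ satisfies $\rho=n(1+\T\rho)$ exactly when
$\rho=n1\dr$, and then $1+\T\rho=1\dr\ge c$. Equation \eqref{veff} then reads $u=v+\T(nu)$ for
$u=1\dr\veff$. So its only solution with bounded current $j=nu$ is $\veff=v\dr/1\dr$.

\section{The fixed-point problem}\label{sec:fixed}

\subsection{The initial height function}

By Lemma \ref{lem:dressing}, $\hat X_0(\cdot,p)$ is a Lipschitz increasing bijection of $\R$, with
$|\hat X_0(x)|\ge c|x|$. Its inverse $X_0$ is jointly measurable, since $X_0(k,p)\le x$ if and only
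if $k\le\hat X_0(x,p)$. So $\hat n_0=n_0(X_0)$ is measurable, and $0\le\hat n_0\le m$. Put
$N_0(x)=\int_0^x\dd y\,\rho_0(y)$. Then
\begin{equation}\label{initial}
  \hat X_0=x+\T N_0,\qquad N_0=\hat N_0(\hat X_0).
\end{equation}
The first identity is the integral of $1_0\dr=1+\T\rho_0$. The second is Lemma \ref{lem:substitution}.

\subsection{The fixed point and its derivatives}

Apply Lemma \ref{lem:contraction} with $F=\hat N_0$ and $f=x-vt$. It gives the unique solution of
\eqref{fp}, so the functions \eqref{solution} are defined and measurable, and
\begin{equation}\label{KN}
  K=x-vt+\T N .
\end{equation}
As $m$ and $vm$ are bounded, \eqref{stability} shows that $N$ is Lipschitz in $(t,x)$, uniformly in
$p$. Clearly $0\le n\le m$. By \eqref{initial}, $\hat X_0(x)$ solves \eqref{fp} at $t=0$. Hence
\begin{equation}\label{attained}
  K(0,x)=\hat X_0(x),\qquad N(0,x)=N_0(x),\qquad n(0,x)=n_0(x).
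\end{equation}

\begin{lemma}[Derivatives]\label{lem:derivatives}
Consider a line of constant $t$, with $s=x$ and $\ell=1$, or a line of constant $x$, with $s=t$ and
$\ell=-v$. On this line, for every $p$ and a.e.\ $s$,
\[
  \partial_sK=\ell\dr,\qquad\partial_sN=n\,\ell\dr .
\]
\end{lemma}

\begin{proof}
Let $\dot N(s)=\limsup_{i\to\infty}i\,\big(N(s+1/i)-N(s)\big)$, which is bounded and measurable in
$(s,p)$, and put $\dot K=\ell+\T\dot N$. For every $p$, $N$ is a primitive of $\dot N$. By
\eqref{KN} and Fubini's theorem, $K$ is a primitive of $\dot K$. Since $N=\hat N_0(K)$,
Lemma \ref{lem:substitution} gives $\dot N=n\dot K$ for every $p$ and a.e.\ $s$.

By Fubini's theorem again, for a.e.\ $s$ this equality holds for a.e.\ momentum. For such $s$ we get
$\dot K=\ell+\T(n\dot K)$ at every $p$, that is, $\dot K=\ell\dr$.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:proofs}

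\subsection{Weak solutions and their potentials}

\begin{lemma}[Poincar\'e lemma]\label{lem:poincare}
Bounded measurable $\rho,j$ satisfy \eqref{weak} for every $p$ if and only if there is a measurable
$N$, Lipschitz in $(t,x)$ uniformly in $p$, such that for every $p$
\[
  N(0,x)=N_0(x),\qquad\text{and}\qquad\partial_xN=\rho,\quad\partial_tN=-j\quad\text{a.e.\ in }\R^2 .
\]
\end{lemma}

\begin{proof}
For any Lipschitz $N$, integration by parts gives
\begin{equation}\label{parts}
  \int_0^{\pm\infty}\dd t\int\dd x\,\big(\partial_xN\,\partial_t\phi-\partial_tN\,\partial_x\phi\big)
  =-\int\dd x\,\partial_xN(0,x)\,\phi(0,x).
\end{equation}
This proves sufficiency. Conversely, the difference of the two identities \eqref{weak} says that
$\rho\,\dd x-j\,\dd t$ is closed in the sense of distributions. Being bounded, it has a Lipschitz
primitive $N$ with $N(0,0)=0$. In terms of space-time mollifications,
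$N(t,x)=\lim_{\epsilon\to0}\int_0^1\dd s\,\big(x\rho^\epsilon(st,sx)-tj^\epsilon(st,sx)\big)$, so $N$
is measurable in $(t,x,p)$. Comparing \eqref{weak} with \eqref{parts} gives $N(0,\cdot)=N_0$.
\end{proof}

In particular, every solution in potential form gives a weak solution through \eqref{dictionary},
with the same potential.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Existence.} By Lemma \ref{lem:derivatives} and \eqref{attained}, $n$ is a solution in
potential form, and so gives a weak solution. The remaining claims in (i) were proved in
Section \ref{sec:fixed} and after Lemma \ref{lem:dressing}.

\textbf{Uniqueness.} Take any weak solution. Let $N$ now denote its potential from
Lemma \ref{lem:poincare}, and define
\[
  K=x-vt+\T N,\qquad D=N-\hat N_0(K).
\]
Fix $p$. Both functions are Lipschitz in $(t,x)$. By \eqref{initial}, $K(0,x)=\hat X_0(x)$ and
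$D(0,x)=0$. Fubini's theorem and \eqref{veff} give, almost everywhere,
\[
  \partial_xK=1+\T\rho>0,\qquad\partial_tK=-v-\T j=-\veff\,\partial_xK .
\]
So $L=\partial_t+\veff\partial_x$ annihilates both $N$ and $K$ a.e. Lemma \ref{lem:substitution},
applied on lines of constant $t$ and of constant $x$, gives $\nabla[\hat N_0(K)]=\hat n_0(K)\nabla K$
a.e. Hence $LD=0$ a.e.

Since mixed distributional derivatives commute,
$\iint(\partial_xK\,\partial_t\phi-\partial_tK\,\partial_x\phi)=0$ for $\phi\in C_c^\infty(\R^2)$.
As $\nabla K$ is bounded, this extends by density to all $\phi\in W^{1,1}(\R^2)$. We choose
\[
  \phi=\sgn(t)\,D^2\,e^{-t^2-K^2}.
\]
This function is locally Lipschitz, because $D$ vanishes at $t=0$. It and its gradient have Gaussian
decay, because $c|x|\le|K(0,x)|\le|K(t,x)|+C_p|t|$. It is therefore allowed, and $LD=LK=0$ gives
\begin{equation}\label{key}
  0=\iint\dd t\,\dd x\;\partial_xK\;L\phi
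   =-2\iint\dd t\,\dd x\;|t|\,D^2\,e^{-t^2-K^2}\,\partial_xK .
\end{equation}
As $\partial_xK>0$ a.e.\ and $D$ is continuous, $D$ vanishes identically.

This holds for every $p$. So $x+\T N(t,x)\in B(\R)$ solves \eqref{fp}, and $K$ and $N$ are the
functions \eqref{solution}. They determine $\rho=\partial_xN$ and $\veff=-\partial_tK/\partial_xK$
for every $p$ and a.e.\ $(t,x)$. For a solution in potential form, $\partial_xN=n1\dr$ holds a.e.\ on
every line of constant $t$. By Fubini's theorem, so does $\partial_xK=1+\T(n1\dr)=1\dr$. Thus
$n=\partial_xN/\partial_xK$ is determined for every $t,p$ and a.e.\ $x$.
\end{proof}

\subsection{Differentiability}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $n_0\in\cC^r$. By Lemma \ref{lem:dressing}, $w=1/1_0\dr$ lies in $\cC^r$. Since
$\partial_kX_0=w(X_0)$,
\begin{equation}\label{hatder}
  \partial_k^a\hat n_0=\big[(w\,\partial_x)^an_0\big](X_0)\qquad(0\le a\le r).
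\end{equation}
For $a\ge1$ the bracket is a combination of $\partial_xn_0,\dots,\partial_x^an_0$ with coefficients
in $\cC^0$. Hence $\hat n_0\in\cC^r$, and \eqref{sufficient} implies \eqref{exact}.

Now assume \eqref{exact}. It says that $h(y)=\nu\,\hat n_0(\nu y)$ lies in $\cC^r$, and we have
\begin{equation}\label{composition}
  \nu n=h(K/\nu).
\end{equation}
As $K$ is continuous, $\nu n\in\cC^0$. Suppose that $\nu n\in\cC^i$ with $i<r$. By
Lemma \ref{lem:dressing}(c), $1\dr$ and $v\dr-v$ lie in $\cC^i$. By Lemma \ref{lem:derivatives},
$K/\nu$ is then $C^1$, and its first derivatives $1\dr/\nu$ and $-v\dr/\nu$ lie in $\cC^i$. The chain
rule in \eqref{composition} gives $\nu n\in\cC^{i+1}$. By induction, $\nu n\in\cC^r$.

Lemma \ref{lem:dressing}(c) now puts $\rho=n1\dr$ and $j=nv+n(v\dr-v)$ in $\cC^r$. Continuous
functions that agree a.e.\ are equal, so uniqueness follows from Theorem \ref{thm:main}(ii). For
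$r\ge1$, \eqref{weak} gives \eqref{ghd} pointwise, and Taylor's formula gives
$\cC^r\subset C^{r-1}(\R^2\to B(\R))$. The necessity of \eqref{exact}, which is not part of the
result of \cite{HD}, is proved in Appendix \ref{app}.
\end{proof}

\section{Conservation of entropy}\label{sec:entropy}

\begin{corol}
Let $g$ be a Borel function and fix $p$. For the solution \eqref{solution}, the integral
$\int\dd x\,g(n)\,1\dr$ is independent of $t$, provided it exists at $t=0$.
\end{corol}

\begin{proof}
The map $x\mapsto K(t,x)$ is Lipschitz, with derivative $1\dr\ge c$. For $g\ge0$,
Lemma \ref{lem:substitution} and monotone convergence show that the integral equals
$\int\dd k\,g(\hat n_0(k))$. In general, split $g$ into its positive and negative parts.
\end{proof}

The function $g$ may depend on $p$. Integrating over $p$ gives conservation of the usual entropies
and charges, whenever they are defined.

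\section{Conclusion}\label{sec:conclusion}

The GHD equation says that the height field $N$ and the free coordinate $K$ are transported
together. One test function shows that every weak solution preserves the initial relation between
them, and one contraction shows that this relation determines both. The bound \eqref{kappa} enters
the first step only through the properties of the initial functions \eqref{seed}. It is essential to
our treatment of the second, and we make no claim about larger data or non-integrable scattering shifts.

\appendix
\section{Sharpness of the statements}\label{app}

\paragraph{Necessity of \eqref{exact}.}
Suppose that $\nu n\in\cC^r$. Then $n_0\in\cC^r$, and $\hat n_0\in\cC^r$ by \eqref{hatder}. Let
$C=\sup|v\dr-v|$. The bounds \eqref{exact} are clear for momenta with $\nu\le2C+2$. For the other
momenta $|v\dr|\ge\nu/2$, so there $\beta=-\nu/v\dr$ lies in $\cC^r$ by Lemma \ref{lem:dressing}(c).
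Since $\partial_t(K/\nu)=1/\beta$, equation \eqref{composition} gives
\[
  \nu^{a+1}(\partial_k^a\hat n_0)(K)=(\beta\,\partial_t)^a(\nu n)\qquad(1\le a\le r).
\]
The right-hand side is bounded and $K(0,\cdot,p)$ is onto $\R$. This proves \eqref{exact}.

\medskip
In the three examples below, $T(p,q)$ is $1$ for $q\in[0,1]$ and $0$ otherwise. Then
$w=1/1_0\dr=1-\int_0^1\dd q\,n_0(x,q)$ does not depend on $p$.

\paragraph{The weights for $r\ge2$.}
Theorem 9 of \cite{HD} asserts that $\nu n\in\cC^r$ when $n_0\in\cC^r$ and $\nu^{a+1}\partial_x^an_0$
is bounded for $1\le a\le r$. Its proof transfers these bounds from $n_0$ to $\hat n_0$, which the
lower-order terms in \eqref{hatder} do not allow. Take
\[
  v(p)=p,\qquad n_0(x,p)=\frac{1+\sin(x/\nu)}{4\nu}.
\]
This is admissible, with $m=1/(2\nu)$, and $\nu^{a+1}|\partial_x^an_0|\le1/2$ for every $a$. We have
$w(0)>0$ and $w'(0)=-1/8$, so \eqref{hatder} gives
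\[
  \nu^3\,\partial_k^2\hat n_0(0,p)=-\frac{w(0)}{32}\,\nu(p),
\]
which is unbounded. Thus $\nu n\notin\cC^2$. No other solution can lie in $\cC^2$, since the
continuous solution is unique.

\paragraph{The weight for $r=1$.}
Theorem 2 of \cite{HD} is printed with the weight $v^2$ on $\partial_xn_0$. It is deduced there from
Theorem 9, whose weight is $\nu^2$, and we read it that way. The literal version fails. Take $v=0$,
with $n_0=x^2/(4x^2+4p^2)$ for $0<p\le1$ and $n_0=1/4$ otherwise. Then
$\rho_0(x,2)=1/\big(4-|x|\arctan(1/|x|)\big)$ is not differentiable at $x=0$.

\paragraph{The exceptional set.}
Theorem 8 of \cite{HD} identifies $n$ for a.e.\ $t$ and all $x,p$. Its proof divides two
$x$-derivatives, and so concerns all $t,p$ and a.e.\ $x$, as in Theorem \ref{thm:main}(ii). The two
variables cannot be exchanged. For $v=0$ and $n_0=1/4$, setting $n$ to zero on $\{x=0,\ t\ne0\}$
gives another solution in potential form.

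\end{document}
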